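# Formation of regular stationary black holes in Einstein-aether theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that spherical collapse in Einstein-aether theory produces regular, stationary black holes when the couplings satisfy $c_{123}=c_{14}(1+c_2)$, $0<c_{14}<1$, and the spin-0 speed is one. This family runs from general relativity to arbitrarily large $c_2$. For data of any size, every singularity outside the causal future of a central one is preceded by trapped spheres. A single trapped sphere implies a smooth exterior, a complete null infinity and a regular event horizon, and every late-time limit is a static, asymptotically flat black hole. Thin shells of scalar field or of pure aether, of arbitrarily small mass, collapse in this way.

## I. Introduction

Gravitational collapse is a basic test of any Lorentz violating theory of gravity. In Einstein-aether theory [1] the preferred frame is a dynamical unit timelike vector field. Its stress tensor violates the null energy condition, so the usual theorems on black holes do not apply.

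Eling and Jacobson [2] constructed static black holes with regular spin-0 horizons numerically, and conjectured that they are the end states of collapse. Garfinkle, Eling and Jacobson [3] confirmed this in simulations at moderate couplings, but found a finite area singularity at larger ones. Static black holes were later found at large couplings too [4], and the formation of universal horizons was studied in [5,6]. Further simulations at large coupling produced transient white holes [7]. The most recent ones show continued steepening outside any trapped surface, which may signal a naked singularity [8].

The evidence for these outcomes is numerical. Analytically, the vacuum equations are locally well posed for suitable couplings [9], and collapse in the related Hořava theory reduces to that of general relativity in a limit of infinite spin-0 speed [10]. I know of no theorem on the outcome of collapse with a propagating spin-0 mode.

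This paper gives one for a one-parameter family of couplings, with no smallness condition on the couplings or the data. The models for the statements are the theorems of Christodoulou [11,12] and Dafermos [13] in general relativity, and the use of the red shift follows [14]. Those arguments rely on monotonicity of the area and of the Misner-Sharp mass. Both fail here and must be replaced.

Section II specifies the couplings. Section III and the Appendix give a characteristic formulation in which two modified expansions obey exact focusing equations. The theorems are stated and proved in Section IV, and their limits are discussed in Section V.

## II. Einstein-aether theory

I use the conventions of [3], but write $n^a$ for the aether and $R$ for the area radius. With a massless scalar field $\psi$, the Lagrangian is $1/16\pi G$ times
$$
{}^{(4)}\!R-c_1\nabla_an_b\nabla^an^b-c_2(\nabla_an^a)^2-c_3\nabla_an_b\nabla^bn^a+c_4a_ba^b-\nabla_a\psi\nabla^a\psi , \tag{1}
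$$
where $n^an_a=-1$ and $a_b=n^a\nabla_an_b$. Spherical solutions depend only on $c_2$, $c_{13}=c_1+c_3$ and $c_{14}=c_1+c_4$. With $c_{123}=c_{13}+c_2$, the spin-0 speed is [15]
$$
v_0^2=\frac{c_{123}(2-c_{14})}{c_{14}(1-c_{13})(2+c_{13}+3c_2)} .
$$
Impose $v_0=1$, $c_{123}=c_{14}(1+c_2)$ and $0<c_{14}<1$. Equivalently,
$$
c_{14}=\frac2{k+1},\qquad c_{13}=\frac2{k+2},\qquad c_2=\frac2{(k-1)(k+2)},\qquad k>1. \tag{2}
$$
General relativity is the limit $k\to\infty$. As $k\to1$, $c_{14}\to1$ and $c_2\to\infty$. If the free combination $c_1-c_3$ is large enough, all linear modes have positive energy and speed at least one [15,16].

As in the large coupling simulations of [3], the spin-0 and metric horizons coincide. Below, "black hole" refers to this horizon, which confines every wave present in spherical symmetry.

## III. Initial value formulation

Let $\hat r$ be the outward unit vector orthogonal to $n$. A dot and a prime denote derivatives along $n$ and $\hat r$. Put $L=n+\hat r$ and $\underline L=n-\hat r$. The radial acceleration $a$ and radial expansion $\theta$ are defined by $[n,\hat r]=an-\theta\hat r$. Define modified expansions $\xi,\zeta$ by
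$$
\xi+\zeta=2R'+c_{14}Ra,\qquad \xi-\zeta=2(1+c_2)\dot R+c_{123}R\theta . \tag{3}
$$
In general relativity these are $\xi=LR$ and $\zeta=-\underline LR$. I call a sphere *trapped* if $\xi<0$. Set
$$
A=R^{-k}\xi,\qquad B=R^{-k}\zeta,\qquad \varphi=R\omega,\qquad \omega=\exp\!\big(i\psi/\sqrt{2k}\big),
$$
$$
S=\gamma\,\xi\zeta+\frac{\xi^2+\zeta^2}{2k},\qquad \gamma=k+1-\frac1k,\qquad W=R^{-2k-2}(S-1). \tag{4}
$$
As a function of $(R,A,B)$, $W$ has partial derivatives
$$
W_A=R^{-k-2}S_\xi,\qquad W_B=R^{-k-2}S_\zeta,\qquad W_R=2R^{-2k-3}(k+1-S).
$$

In null coordinates write $L=e^{-f}\partial_v$ and $\underline L=e^{-h}\partial_u$, so that the metric is $-4e^{f+h}du\,dv+R^2d\Omega^2$. Let $F=R^{k+1}e^f$ and $H=R^{k+1}e^h$. The Appendix shows that for $R>0$ the field equations are equivalent to
$$
\partial_vA=-k|\partial_v\varphi|^2/F,\qquad \partial_uB=k|\partial_u\varphi|^2/H, \tag{5}
$$
$$
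\partial_uA=HW,\qquad \partial_vB=-FW, \tag{6}
$$
$$
\partial_u\ln F=-HW_A,\qquad \partial_v\ln H=FW_B, \tag{7}
$$
$$
\partial_u\partial_v\varphi=-FHW_R\,\omega/2k . \tag{8}
$$
Equations (6)–(8) form a semilinear hyperbolic system, and they propagate the focusing equations (5).

Data are given on a slice $\Sigma\cong\mathbb R^3$ orthogonal to the aether, with proper radius $r\in[0,\infty)$. Call them *admissible* if they are smooth and spherically symmetric, solve the constraints, have $\xi,\zeta>0$, and satisfy
$$
R\to\infty,\qquad \xi-1,\ \zeta-1=O(1/R),\qquad \underline L\varphi=O(1)\qquad(r\to\infty).
$$
Choose $v=-u=r/2$ on $\Sigma$, so that $f=h=0$ there, and let the center be $u=v$.

The *past* of $(u,v)$ consists of the points of $\{v\ge|u|\}$ with neither coordinate larger. A *development* is a smooth solution on a relatively open set $Q\subset\{v\ge|u|\}$ that contains $\Sigma$ and the past of each of its points. Every development lies in a maximal one, by Zorn's lemma. For data that are trivial near the center, a development exists by the local theory of (6)–(8). For other data I take local existence at the center as given.

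Let $U\le\infty$ be the supremum of $u$ on the center. Let $\mathcal U$ be the set of points of $Q$ with no trapped sphere in their past. An outgoing ray *escapes* if it lies in $\mathcal U$ for all $v$ and $R\to\infty$ along it. By (5), $\zeta>0$ throughout $Q$.

## IV. Analytical results

**Theorem 1.** *Let $k>1$, and let $Q$ be a maximal development of admissible data. Every point with $u<U$ that is missing from $Q$ has a trapped sphere in its past. The escaping rays are those with $u<u_H$, for some $u_H\in(-\infty,U]$.*

*Suppose $u_H<U$, as is the case whenever $Q$ contains a sphere with $\xi\le0$. Then:*

*(a) The whole region $u\le u_H$ lies in $Q$. At late times $R$ is bounded above and away from zero on the event horizon $u=u_H$.*

*(b) Future null infinity is complete.*

*(c) In the coordinates $(\tau,y)$ of Eq. (15), the horizon is $y=0$ and $\tau$ is unbounded. Every sequence $\tau_j\to\infty$ has a subsequence along which the time-translated fields converge uniformly on compact subsets of $\{y\ge0\}$. Each limit is a smooth, static, asymptotically flat black hole with constant $\psi$ and a regular nondegenerate horizon.*

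Completeness has Christodoulou's meaning, as in [13]. Normalize the ingoing null geodesics by parallel transport along an escaping ray $u=u_0$. Their affine length in $u_0<u<u_H$ must tend to infinity with $v$.

**Theorem 2.** *Let $0<p<(k-1)/(k+1)$. There are $C_0,\delta_0>0$, depending only on $k$ and $p$, with the following property. Suppose admissible data are trivial (flat, with constant aether and $\psi$) for $r\le1$, and*
$$
\int_1^{1+\delta}|L\varphi|^2\,dr>C_0\,\delta^{\,p} \tag{9}
$$
*for some $\delta<\delta_0$. Then every maximal development contains a sphere with $\xi\le0$, so (a)–(c) hold.*

In the proofs, $s$ is aether time along a ray ($Ls=1$ or $\underline Ls=1$), and $c,C$ are positive constants that may change from line to line.

### A monotone mass

Equations (5)–(7) give
$$
\begin{aligned}
R\,L\xi&=k\xi\,LR-k|L\varphi|^2,\\
R\,L\zeta&=k\zeta\,LR+1-S,\\
R\,Lh&=S_\zeta-(k+1)LR .
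\end{aligned}\tag{10}
$$
The same equations hold after the substitution $(L,\xi,\zeta,h)\to(-\underline L,\zeta,\xi,f)$. Define
$$
M=\frac R2(1-\sigma)\,\sigma^{1/(2k)},\qquad \sigma=\frac S{k+1}.
$$
As $k\to\infty$ this becomes the Misner-Sharp mass.

**Lemma 1.** *In $\mathcal U$, $LM\ge0\ge\underline LM$ wherever $S\ge1$. Moreover $M\ge0$, that is $S\le k+1$, throughout $\mathcal U$. In particular $\xi,\zeta\le\sqrt{2k(k+1)}$ there.*

*Proof.* From (4) and (10),
$$
R\,LS=2kS\,LR-kS_\xi|L\varphi|^2-(S-1)S_\zeta,
$$
$$
S_\xi S_\zeta=(k+1)S+\kappa(\xi-\zeta)^2,\qquad \kappa=\frac{(k-1)(k+2)}{2k^2}>0 .
$$
Put $t=(1-\sigma)/(k\sigma)$, so that $S-1=k\sigma(1-t)$. Then
$$
\frac{2(k+1)}{k\,\sigma^{1/(2k)}}LM=\Big(1-\frac t2\Big)\big[S_\xi|L\varphi|^2+\sigma(1-t)S_\zeta\big]-2S(1-t)\,LR .
$$
Since $LR=\mathrm{Re}(\bar\omega L\varphi)$, the right side equals
$$
\Big(1-\frac t2\Big)S_\xi\Big|\bar\omega L\varphi-\frac{S(1-t)}{(1-t/2)S_\xi}\Big|^2+\frac{1-t}{S_\xi}\Big[\frac{S^2t^2}{4-2t}+\Big(1-\frac t2\Big)\sigma\kappa(\xi-\zeta)^2\Big]. \tag{11}
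$$
This is nonnegative for $t\le1$, that is, for $S\ge1$. The ingoing statement follows by symmetry.

Where $M<0$ we have $S>k+1$, so $M$ is nondecreasing along $L$ and along $\hat r$. Since $M=0$ at the center, it cannot become negative along $\Sigma$. Neither can it become negative along an outgoing ray in $\mathcal U$, which starts on $\Sigma$ or at the center. ∎

### The weak field region

Let $z=(\xi-1)^2+(\zeta-1)^2$. Put $\mathcal E=z+|\bar\omega L\varphi-1|^2$ on outgoing rays and $\mathcal E=z+|\bar\omega\underline L\varphi+1|^2$ on ingoing rays. The functions $t$ and $\xi-\zeta$ are coordinates near $\xi=\zeta=1$. Hence, by (10) and (11), there is $z_0\in(0,1/4)$ such that $z\le z_0$ implies $S>1$ and
$$
\Big|\frac{dM}{ds}\Big|\ge c\,\mathcal E,\qquad \Big|\frac{dz}{ds}\Big|\le \frac{C\mathcal E}R,\qquad |Lh|,\ |\underline Lf|\le \frac{C\sqrt{\mathcal E}}R. \tag{12}
$$

Let $M_0=\sup_\Sigma M<\infty$. Call a null segment *weak* if $z\le z_0$ and $0\le M\le M_0$ on it. There is a constant $E>0$ such that $\int\mathcal E\,ds\le E$ on every weak segment. By Cauchy-Schwarz, the radii at the ends of a weak segment of length $s$ obey
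$$
|R_{\rm outer}-R_{\rm inner}-s|\le\sqrt{Es}\le(s+E)/2. \tag{13}
$$
If also $R\ge E$ on the segment, then (13) gives $\int R^{-2}ds\le4/E$. The total variation of $h$ (outgoing case) or $f$ (ingoing case) is then uniformly bounded, by (12).

**Lemma 2.** *There are $R_2\ge E$ and $b>0$ such that $\zeta\ge\min(1/2,\,bR^k)$ in $\mathcal U$. If a point of $\mathcal U$ has $R>R_2$, the ingoing segment from $\Sigma$ to it is weak, and $|f|\le C$ on that segment.*

*Proof.* Choose $R_1\ge E$ so large that $z<z_0/2$ on $\Sigma\cap\{R\ge R_1\}$ and $CE/R_1<z_0/2$, with $C$ as in (12). Follow an ingoing ray from $\Sigma$ within $\mathcal U$. By Lemma 1, (12) and continuity, its initial part with $R>R_1$ is weak.

At the first point with $R\le R_1$, either $B\ge R_1^{-k}/2$ or the point lies in a fixed compact part of $\Sigma$. In both cases $B\ge b$ for a fixed $b>0$. By (5) this persists on the rest of the ray. There $R^k=\zeta/B\le C/b$, by Lemma 1. Take $R_2\ge R_1$ above this bound on $R$. ∎

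### Absence of finite area singularities

The area can decrease along an outgoing ray in $\mathcal U$, so a lower bound for it needs proof.

**Lemma 3.** *Let $(u_1,v_1)\in Q$ with $v_1>|u_1|$, and let $D=\mathcal U\cap\{u\le u_1,\ v\ge v_1\}$. Then $\inf_DR>0$.*

*Proof.* Let $\Gamma$ be the union of the compact segment $\{v=v_1,\ u\le u_1\}$ and $\Sigma\cap\{v\ge v_1\}$. A ray traced back from $D$ stays in $D$ until it meets $\Gamma$. On $\Gamma$, the quantities $1/R$, $A$ and $N=-\partial_u\varphi/H$ are bounded. By (5), therefore, $\xi\le CR^k$ in $D$, and
$$
\int R^{-k-1}|L\varphi|^2ds\le C
$$
on every outgoing segment in $D$.

*Step 1: $\zeta\to\sqrt{2k}$ uniformly as $R\to0$ in $D$.* Fix $T$. From a point with $R=\epsilon$, trace the outgoing ray back for aether time $T\epsilon$. As long as $R\le2\epsilon$, Cauchy-Schwarz bounds the change of $\varphi$ by $C\sqrt T\epsilon^{1+k/2}$. So for small $\epsilon$ the segment does not reach $\Gamma$, and on it $\varphi/\epsilon$ is constant up to $o(1)$ and $\xi=o(1)$. With $x=s/\epsilon$, Eq. (6) for $X=\epsilon^kB$ becomes
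$$
dX/dx=1-X^2/2k+o(1),\qquad 0<X\le C .
$$
Solutions of the limiting equation starting in $[0,C]$ tend uniformly to $\sqrt{2k}$. Letting $\epsilon\to0$ and then $T\to\infty$ proves the claim. With Lemma 2, it gives $S_\zeta\ge\zeta/k\ge c$ throughout $D$.

*Step 2: the red shift determines $N$.* Equations (7) and (8) give
$$
R\,LN+S_\zeta N=R^{-k-1}\,\frac{k+1-S}{k}\,\omega . \tag{14}
$$
Suppose $\inf_DR=0$. Pasts are compact, so there are points $P_j$ with $R(P_j)=\epsilon_j\to0$ that minimize $R$ over their own past in $D$. Since $S_\zeta\ge c$, Eq. (14) implies $|N|\le C\epsilon_j^{-k-1}$ on that past.

Take any point of that past with $R=\epsilon\le2\epsilon_j$. On the segment of Step 1, the bounded quantity $Y=\epsilon^{k+1}N$ obeys
$$
dY/dx=\omega-\sqrt{2/k}\;Y+o(1),
$$
with $\omega$ constant up to $o(1)$. As before, $R^{k+1}\bar\omega N=\sqrt{k/2}+o(1)$ at all such points, uniformly as $j\to\infty$.

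*Step 3.* The ingoing ray ending at $P_j$ has a final segment on which $R$ falls from $2\epsilon_j$ to $\epsilon_j$. By Step 2 it does so monotonically, and by (5)
$$
\frac{d\ln\zeta}{d\ln R}=k-\frac{kR^{k+1}|N|^2}{\zeta\,\mathrm{Re}(\bar\omega N)}=\frac k2+o(1).
$$
The ratio of the values of $\zeta$ at the two ends thus tends to $2^{k/2}$. This contradicts Step 1. ∎

**Lemma 4.** *A point with $u<U$ belongs to $Q$ if $\xi\ge0$ on the part of its past lying in $Q$.*

*Proof.* Otherwise choose, in its past, a point $P\notin Q$ with least $u+v$. This point is on neither $\Sigma$ nor the center. A small closed null rectangle with future corner $P$ lies in $\mathcal U$, except for $P$ itself.

On this rectangle $R\ge c$ by Lemma 3, so $A$ and $B$ are bounded by Lemma 1. Also $B\ge c$ by (5), so $R^k=\zeta/B\le C$. Thus $W$ and its partial derivatives are bounded. Since $W_A\ge0$, the first of (7) bounds $F$ above. The second then bounds $|\ln H|$, and the first in turn bounds $|\ln F|$. Finally (8) bounds $\partial_u\varphi$ and $\partial_v\varphi$.

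The unknowns of the semilinear system (6)–(8) therefore stay in a compact set on which its right sides are smooth. The size of a rectangle of smooth existence for such a system depends only on these bounds. Solving from two null segments close to $P$ extends the solution to a neighborhood of $P$, and (5) propagates. This contradicts maximality. ∎

This proves the first assertion of Theorem 1.

### The event horizon and null infinity

Put $R_3=R_2+E$, and suppose $R>R_3$ at a point $(u,v)\in\mathcal U$. I claim that its outgoing ray escapes.

As long as the ray is in $\mathcal U$ with $R>R_2$, it is weak by Lemma 2, and then $R\ge R_3-E/2$ by (13). It cannot leave $\mathcal U$ at a finite $\bar v$. Indeed $(u,\bar v)\in\mathcal U$ by Lemma 4, and $\xi>1/2$ on the ingoing segment from $\Sigma$ to that point by Lemma 2. Nearby ingoing segments then lie in $Q$ and have $\xi>0$, and by (5) so do their pasts. Since $f$ is bounded along the ray, $s\to\infty$, and (13) gives $R\to\infty$.

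The same argument with nearby segments shows that escape is an open condition on $u$. Rays starting far out on $\Sigma$ escape. If a ray escapes, so do all earlier ones, by Lemma 2 and (13). The escaping rays thus form an interval $u<u_H$. On each of them $A>0$ at late times, and hence at all times by (5). So a sphere with $\xi\le0$ forces $u_H<U$.

Assume now that $u_H<U$. By continuity and Lemma 4, the whole ray $u=u_H$ lies in $\mathcal U$. It does not escape, so $R\le R_3$ on it. Lemma 3 with $u_1=u_H$ gives $R\ge c$ for $u\le u_H$, $v\ge v_1$. This proves (a).

The affine length in (b) is, up to a constant factor,
$$
e^{-(f+h)(u_0,v)}\int_{u_0}^{u_H}e^{f+h}\,du .
$$
The prefactor is bounded below as $v\to\infty$. The ingoing ray is weak, with $f$ bounded, until it reaches $R=R_3$. Since $e^hdu=ds$, Eq. (13) bounds the integral below by $cR(u_0,v)-C$, which tends to infinity. This proves (b).

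### The end state

Reparametrize $v$ to a coordinate $\tau$ for which $F=1$ on the horizon, and let
$$
y=\int_u^{u_H}H\,du . \tag{15}
$$
Then $\partial_u=-H\partial_y$, and the outgoing derivative is $\partial_\tau+\beta\partial_y$ for some $\beta$ vanishing at $y=0$. The metric is $4FR^{-2k-2}d\tau(dy-\beta d\tau)+R^2d\Omega^2$. Equations (5)–(8) become
$$
\varphi_y=N,\quad A_y=-W,\quad B_y=-k|N|^2,\quad F_y=FW_A,\quad \beta_y=FW_B, \tag{16}
$$
$$
N_\tau+(\beta N)_y=FW_R\,\omega/2k, \tag{17}
$$
$$
B_\tau+\beta B_y=-FW,\qquad A_\tau+\beta A_y=-k|\varphi_\tau+\beta N|^2/F. \tag{18}
$$

*Uniform bounds.* Fix $y_1$. Along an ingoing ray $|dy|=R^{k+1}ds\ge c\,ds$, so the strip $0\le y\le y_1$ lies in $\mathcal U$ at late times. On it $c\le R\le C$, by Lemma 3 and (13). Lemmas 1 and 2 and Eq. (16) then give
$$
0\le A\le C,\qquad c\le B,\ F,\ \beta_y\le C .
$$
Outgoing rays obey $dy/d\tau=\beta$, with $0\le\beta\le Cy$. If $\tau$ were bounded, rays close to the horizon would remain in the strip and could not escape. Hence $\tau\to\infty$.

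Outgoing rays traced backward stay in the strip, and along them (17) is damped at the rate $\beta_y\ge c$. So $N$ is bounded. The $y$ derivative of (17) is a transport equation for $N_y$ with damping $2\beta_y$ and, by (16), a bounded source. So $N_y$ is bounded too.

*Decay of the time dependence.* Let $\Delta$ denote the difference between the values at $(\tau+T,y)$ and $(\tau,y)$, for $|T|\le1$. Limits below are as $\tau\to\infty$, uniformly in $T$.

On the horizon, (18) shows that $A$ converges and that $\int|\varphi_\tau|^2d\tau<\infty$. Hence $\Delta A\to0$ and $\Delta\varphi\to0$ there. Also $B_\tau=-W$ with $W_B\ge c$, so $\Delta B$ obeys a damped equation whose source tends to zero. Thus $\Delta B\to0$ on the horizon. Gronwall's inequality in $y$, applied to (16), gives
$$
|\Delta\varphi|+|\Delta A|+|\Delta B|+|\Delta F|+|\Delta\beta|+|\Delta\beta_y|\le o(1)+C\int_0^y|\Delta N| .
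$$
Since $N$ and $N_y$ are bounded, (17) yields
$$
\big|(\partial_\tau+\beta\partial_y+\beta_y)\Delta N\big|\le o(1)+C\int_0^y|\Delta N| .
$$
Let $d(y)$ be the limit superior of the supremum of $|\Delta N|$ over $[0,y]$ and $|T|\le1$. Integration along outgoing rays, using $\beta\ge0$ and $\beta_y\ge c$, gives $d(y)\le C\int_0^yd$. Therefore $d=0$, and all the differences tend to zero.

The fields $(\varphi,N,A,B,F,\beta)$ are uniformly Lipschitz in $y$ on each strip. By Arzelà-Ascoli, their translates by $\tau_j$ have a locally uniformly convergent subsequence. By what was just shown, the limit is independent of $\tau$.

*Regularity of the limit.* The limit solves (16), and (17) and the first of (18) give
$$
(\beta N)_y=FW_R\,\omega/2k,\qquad k\beta|N|^2=FW. \tag{19}
$$
The second of (18) follows from these. The first of (19) expresses $N$ as the ratio of the averages of $FW_R\omega/2k$ and $FW_B>0$ over $[0,y]$. By (16), both have one more derivative than $N$. So the limit is smooth up to $y=0$, which is a Killing horizon with $\beta_y>0$.

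By (19), $\mathrm{Im}(\bar\varphi\beta N)$ is constant, and it vanishes at $y=0$. So $\psi$ is constant. Also $S\ge1$, with equality at $y=0$, and Lemma 1 gives
$$
(\beta R_y)_y=FR^{-2k-3}\,\frac{k+1-S}k=F\Big(R^{-2k-3}-\frac W{kR}\Big)\ge0 . \tag{20}
$$
This is positive at $y=0$, so $R_y>0$ everywhere.

*Asymptotic flatness.* Suppose $R$ were bounded. Then $c\le W_A,W_B\le C$, so $cF\le F_y\le CF$ and $\beta\le CF$. Since $W\ge0$ and $A\ge0$, Eq. (16) shows that $W$ is integrable. Hence $F^{-1}\int_0^yFW\to0$, by dominated convergence. Integrating (20) gives
$$
\beta R_y\ge c(F-1)-C\int_0^yFW .
$$
Thus $\liminf R_y>0$, a contradiction. So $R\to\infty$.

Where $R>R_2$, the ingoing rays of the limit are weak, by Lemma 2. By (12), $z\to0$ and both $M$ and $f=\ln(F/R^{k+1})$ converge. In particular $S=k+1+O(1/R)$. Write $\ell=LR$ and $m=-\underline LR$. Then (19) says
$$
\nabla^aR\nabla_aR=\ell m=(S-1)/k=1+O(1/R).
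$$
By (20), the $s$ derivative of $e^f\ell=\beta R_y$ is $O(R^{-2})$, so $\ell$ and $m$ converge. Since $\int(m-1)^2ds<\infty$, both limits equal one. The Killing vector $\partial_\tau=e^f\big(L+(\ell/m)\underline L\big)$ therefore tends to a constant multiple of the aether. The limit is asymptotically flat, with finite mass and with the aether at rest at infinity. This completes the proof of Theorem 1. ∎

### Collapse of a shell

To prove Theorem 2, suppose that $\xi>0$ throughout $Q$.

In $v\le1/2$, both $M$ and $z$ vanish on $\Sigma$. Lemma 1 and (12) force $\mathcal E=0$ on the ingoing rays there. Then (7) and (8) give flat space, with $R=v-u$ and $f=h=0$. Maximality gives $U\ge1/2$. By Lemma 4, $Q$ contains the strip $1/2\le v\le(1+\delta)/2$, $u<1/2$.

On $\Sigma$, Eqs. (5) and (6) imply
$$
(A+B)'\le R^{-k-1}\big(1-k|\varphi'|^2\big).
$$
Now $A+B$ is positive and equals 2 at $r=1$. Hence, for small $\delta$, $R=1+O(\sqrt\delta)$ and $A\le3$ on $1\le r\le1+\delta$. Since $\partial_uF\le0$, we have $F\le2$ in the strip. On an outgoing segment in the strip, (5) gives
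$$
|\varphi-\varphi_{\rm start}|^2\le\frac{A_{\rm start}}k\int F\,dv,\qquad \int|\partial_v\varphi|^2dv\le\frac{A_{\rm start}}k\sup F. \tag{21}
$$
In the initial triangle $u\le-1/2$ it follows that $R=1+O(\sqrt\delta)$. Then $H$ is bounded by (7), and $\partial_v\varphi$ changes by $O(\delta)$ across the triangle by (8).

For $u\ge-1/2$ put $\rho=1/2-u$. On the inner edge of the strip, $R=\rho$, $A=B=\rho^{-k}$ and $H=\rho^{k+1}$. Let $q=2p/(1+p)$, so that $q<1$ and $k+q<\gamma$. Suppose that, for a small $\eta$,
$$
\int F\,dv\le\eta^2\rho^{k+2} \tag{22}
$$
down to some value of $\rho$. By (21), (6), (7) and Lemma 1, $R$, $B$ and $H$ then equal their inner edge values up to factors $1+O(\eta)$. Fixing $\eta=\eta(k,p)$ small enough,
$$
-\partial_u\ln F\ge\gamma HB/R^2\ge(k+q)/\rho .
$$
So $F\le2\rho^{k+q}$ and $\int F\,dv\le\delta\rho^{k+q}$. By continuity, (22) holds down to the radius $\rho_*$ defined by $\rho_*^{2-q}=2\delta/\eta^2$. This is less than one for small $\delta$.

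Equation (8) gives $|\partial_u\partial_v\varphi|\le C\rho^{q-2}$. So at $\rho_*$, $\partial_v\varphi$ differs from its initial value $L\varphi$ by at most $C\rho_*^{q-1}$. By (21), $\int|\partial_v\varphi|^2dv\le2\rho_*^q/k$ there. Therefore
$$
\int_1^{1+\delta}|L\varphi|^2dr\le C\rho_*^q+C\delta\rho_*^{2q-2}\le C_0\,\delta^{q/(2-q)}=C_0\,\delta^{\,p},
$$
contrary to (9). ∎

Condition (9) is open among admissible data trivial for $r\le1$, and it is easily met. At a moment of time symmetry $\xi=\zeta$, the functions $a$ and $\psi$ are free, and the constraints reduce to
$$
R'=\xi-\tfrac12c_{14}Ra,\qquad \xi'=\frac{1-\xi^2}{2R}-\frac R4\,j,\qquad j=\psi'^2+\tfrac12kc_{14}^2a^2 .
$$
Take $j$ supported in $[1,1+\delta]$, with fixed integral $J\in(0,4)$. Across the shell $R=1+O(\sqrt\delta)$, and $\xi$ falls from 1 to $1-J/4+O(\sqrt\delta)$. Outside it $R(1-\xi^2)$ is constant. So for small $\delta$ the data are admissible.

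The left side of (9) is $J/2k+O(\sqrt\delta)$. Thus every sufficiently thin shell forms a regular black hole, however small $J$ and hence its mass. The case $a=0$ is a scalar shell of the kind evolved in [3]. The case $\psi=0$ is the pure aether collapse suggested in [2,3].

## V. Concluding remarks

For the couplings (2), collapse forms regular black holes that become stationary, as conjectured in [2]. Large couplings do not by themselves cause finite area singularities in the exterior. For example, $k=3/2$ gives $(c_{14},c_{13},c_2)=(4/5,4/7,8/7)$, with the same $c_{14}$ as the singular run of [3].

In vacuum the results extend further. The field redefinition of [17] fixes $c_{14}$ and rescales $1-c_{13}$ and $1+c_2$ by a common factor. The vacuum theorems therefore hold whenever $c_{123}=c_{14}(1+c_2)$, $0<c_{14}<1$ and $c_{13}<1$, with causal notions referred to the spin-0 cones. This includes $c_{13}=0$.

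Several questions remain open.

- The couplings simulated in [3,7,8] do not satisfy this relation, and nothing is proved here about them.
- When $u_H=U$, a naked singularity at the center is not excluded. Such singularities occur already in general relativity.
- Theorem 1(c) gives convergence to the set of static black holes, without a rate. If the static solution is unique up to scale, as found numerically for other couplings in [2], the limit of $A$ on the horizon fixes the scale and the metric and aether converge to a single solution.
- The black hole interior, including the universal horizon and the horizons of faster nonspherical modes, is not treated.

## Appendix: Derivation of the characteristic equations

Since the rotation group is compact, the symmetric field equations follow by varying the symmetric action [18]. The variables are $R$, $\psi$ and the frame $(n,\hat r)$, which encodes both the two-dimensional metric and the unit aether.

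The aether is hypersurface orthogonal, so up to a divergence (1) equals
$$
{}^{(3)}\!R+(1-c_{13})K_{ab}K^{ab}-(1+c_2)K^2+c_{14}a^2+\dot\psi^2-\psi'^2 .
$$
The eigenvalues of $-K^a{}_b$ are $\theta,\dot R/R,\dot R/R$, and $R^2\,{}^{(3)}\!R=2-2R'^2-4RR''$. For any $X$, the expression $X'+aX$ is a two-dimensional divergence. The reduced Lagrangian is therefore
$$
\begin{aligned}
\mathcal L={}&2+c_{14}R^2a^2+4aRR'+2R'^2+R^2(\dot\psi^2-\psi'^2)\\
&-c_{123}R^2\theta^2-4(1+c_2)\theta R\dot R-2(1+c_2+c_{123})\dot R^2 .
\end{aligned}
$$
Completing the squares in $a$ and $\theta$ involves the coefficients $2/c_{14}$ and $2(1+c_2)/c_{123}$. For the couplings (2) both equal $k+1$. With $\hat a=a+(k+1)R'/R$ and $\hat\theta=\theta+(k+1)\dot R/R$, one finds
$$
\mathcal L=2+R^2(c_{14}\hat a^2-c_{123}\hat\theta^2)+2k\,\mathrm{Re}(L\varphi\,\underline L\bar\varphi).
$$

Equation (4) can be written $S=(\xi+\zeta)^2/2c_{14}-(\xi-\zeta)^2/2c_{123}$. Hence $-\mathcal L/2$ is the stationary value, with respect to $\xi$ and $\zeta$, of
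$$
R\xi(\hat\theta-\hat a)-R\zeta(\hat\theta+\hat a)+S-1-k\,\mathrm{Re}(L\varphi\,\underline L\bar\varphi),
$$
and the stationary point is (3).

Let $(\mu,\nu)$ be $R^{k+1}$ times the coframe dual to $(L,\underline L)$. The volume form is $2R^{-2k-2}\nu\wedge\mu$, and $[n,\hat r]=an-\theta\hat r$ gives
$$
d\mu=R^{-k-1}(\hat\theta-\hat a)\,\nu\wedge\mu,\qquad d\nu=-R^{-k-1}(\hat\theta+\hat a)\,\nu\wedge\mu .
$$
Write $d\varphi=\varphi_\mu\mu+\varphi_\nu\nu$, and similarly for other functions. The action is then a constant multiple of
$$
\int A\,d\mu+B\,d\nu+\big[W-k\,\mathrm{Re}(\varphi_\mu\bar\varphi_\nu)\big]\,\nu\wedge\mu ,
$$
with $A,B,\varphi,\mu,\nu$ independent. This is a first order action of the type used in two-dimensional dilaton gravity [19].

Vary it, and afterwards set $\mu=F\,dv$ and $\nu=H\,du$.

- The variations $\delta\mu\propto\nu$ and $\delta\nu\propto\mu$ give $A_\mu=-k|\varphi_\mu|^2$ and $B_\nu=k|\varphi_\nu|^2$, which are (5).
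- The variations $\delta\mu\propto\mu$ and $\delta\nu\propto\nu$ give $A_\nu=W$ and $B_\mu=-W$, which are (6).
- The variations of $A$ and $B$ give (7), and that of $\varphi$ gives (8).

Finally, direct differentiation using (6)–(8) gives
$$
\partial_u\big(F\partial_vA+k|\partial_v\varphi|^2\big)=0,\qquad \partial_v\big(H\partial_uB-k|\partial_u\varphi|^2\big)=0,
$$
so (5) holds everywhere if it holds initially.
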